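# A short proof of consistency of the MLE with crossed random effects

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jiang (2013) settled a long-standing problem by proving consistency of the maximum likelihood estimator (MLE) in a logistic model with crossed random effects. We give a short proof that uses only a shift of Gaussian variables, the inequality $e^x\ge 1+x$, and Chebyshev's inequality. It removes his condition on the relative growth of the numbers of rows and columns. The same method proves his extensions to general mixed models.

## 1. The theorem and previous work

Let $h(x)=e^x/(1+e^x)$. Let $u_1,\dots,u_m,v_1,\dots,v_n$ be unobserved independent $N(0,1)$ variables. Given these, the observations $Y_{ij}$ are independent Bernoulli variables with means $h(\lambda+u_i+v_j)$. Write $P_\lambda$ for this law and $p_\lambda(y)=P_\lambda(Y=y)$ for the likelihood. The true value of $\lambda\in\mathbb R$ is $\mu$. The function
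$$g(\lambda)=P_\lambda(Y_{11}=1)=E\,h(\lambda+u_1+v_1)$$
is strictly increasing.

**Theorem 1.** *Let $\varepsilon>0$ and $\delta=\frac12\min_\pm|g(\mu\pm\varepsilon)-g(\mu)|$. For all $m,n\ge1$, with $P_\mu$-probability at least*
$$1-\frac{6}{\delta^2\sqrt{m\wedge n}},$$
*the likelihood attains its maximum on $\mathbb R$, and every maximizer lies in $(\mu-\varepsilon,\mu+\varepsilon)$. In particular, the MLE is consistent whenever $m,n\to\infty$.*

**Previous results.** Jiang [6, Theorem 1] proved that some root of the likelihood equation is consistent as $m,n\to\infty$. He proved [6, Theorem 2] that the global maximizer is consistent if also $\log(m\vee n)/(m\wedge n)\to0$. A maximizer is a root, so Theorem 1 contains both statements.

His "subset argument" bounds conditional probabilities given the diagonal observations, one parameter value at a time. To reach the global maximizer, he bounds the score by $mn$ and puts a grid of order $m\vee n$ points in each unit interval. He then treats the tails and a compact region separately, the latter in a supplement. The growth condition pays for the grid.

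Ekvall and Jones [4] streamlined and generalized this argument. They retain the conditioning, the Lipschitz bound and the covering, and their theorem on global maximizers assumes a compact parameter set. They also note that concavity, when available, turns local into global consistency (see Section 3). Jiang [7] later obtained asymptotic normality with crossed random effects by a second-order Laplace approximation.

**What is new.** We bound the maximum of the likelihood by its integral, losing only a factor $\sqrt{m\wedge n}$. This handles all wrong parameter values at once. The proof needs no subset inequality, grid, uniform law of large numbers, exponential probability bound, concavity theorem, or separate tail argument. It also gives existence of the MLE and a finite-sample bound, with no growth condition.

The ingredients have precedents. Using the diagonal is Jiang's idea [5, p. 550]. Inequality (2) below is a case of the minorization behind the EM algorithm [2]. Integrating the error of a test over the alternative comes from Schwartz's work on Bayesian consistency [9]. Tests are also used to prove consistency of the MLE for dependent data in [3].

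Section 2 is the whole proof of Theorem 1. Section 3 gives complements, and Section 4 proves the general theorems of [6].

## 2. Proof of Theorem 1

By symmetry assume $m\le n$. Put $F=\{\lambda:|\lambda-\mu|\ge\varepsilon\}$.

**Step 1: a peak of the likelihood cannot be narrow.** Adding $t$ to $\lambda$ has the same effect on $Y$ as adding $t$ to every $u_i$. This shift multiplies the density of $(u_1,\dots,u_m)$ by $e^{tU-mt^2/2}$, where $U=\sum_i u_i$. Hence
$$p_{\lambda+t}(y)=e^{-mt^2/2}\,E_\lambda\big[e^{tU}\,1\{Y=y\}\big].\tag{1}$$
Since $U$ is Gaussian, this is smooth in $t$, and we may differentiate under the expectation.

Fix $y$, and suppose $\hat\mu$ maximizes $\lambda\mapsto p_\lambda(y)$. For $\lambda=\hat\mu$, the derivative of (1) at $t=0$ vanishes, so $E_{\hat\mu}[U\,1\{Y=y\}]=0$. Now $e^{tU}\ge1+tU$ gives
$$p_{\hat\mu+t}(y)\ge e^{-mt^2/2}\,p_{\hat\mu}(y)\qquad(t\in\mathbb R).\tag{2}$$
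If $\hat\mu\in F$, then $F$ contains a half-line with endpoint $\hat\mu$. Since $\int_0^\infty e^{-mt^2/2}dt\ge m^{-1/2}$, in that case
$$p_\mu(y)\le p_{\hat\mu}(y)\le\sqrt m\int_F p_\lambda(y)\,d\lambda.\tag{3}$$

**Step 2: the diagonal detects a wrong parameter.** Under $P_\lambda$, the variables $Y_{11},\dots,Y_{mm}$ are independent Bernoulli$(g(\lambda))$, because they share no random effect. From $h(x)\le e^x$, $1-h(x)\le e^{-x}$ and $Ee^{\pm(u_1+v_1)}=e$, their variance satisfies
$$g(\lambda)(1-g(\lambda))\le e^{1-|\lambda|}.$$
Let $T(y)=m^{-1}\sum_i y_{ii}$ and $A=\{y:|T(y)-g(\mu)|\le\delta\}$. For $\lambda\in F$ and $y\in A$ we have $|T(y)-g(\lambda)|\ge\delta$. Chebyshev's inequality therefore gives
$$P_\mu(A^c)\le\frac1{4m\delta^2},\qquad P_\lambda(A)\le\frac{e^{1-|\lambda|}}{m\delta^2}\quad(\lambda\in F).\tag{4}$$

**Step 3: sum over the data.** For $y\in A$ we have $0<p_\lambda(y)\le P_\lambda(A)\to0$ as $|\lambda|\to\infty$, so a maximizer exists. Sum (3) over those $y\in A$ that have a maximizer in $F$. The probability that the conclusion of the theorem fails is then at most
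$$P_\mu(A^c)+\sqrt m\int_F P_\lambda(A)\,d\lambda\ \le\ \frac1{4m\delta^2}+\frac{2e}{\sqrt m\,\delta^2}\ \le\ \frac6{\delta^2\sqrt m}.\tag{5}$$
This proves Theorem 1. $\square$

## 3. Complements

We continue to assume $m\le n$.

**Corollary 2.** *As $m,n\to\infty$, the MLE satisfies $\hat\mu-\mu=O_P((m\wedge n)^{-1/2})$.*

*Proof.* Let $c=\min_{|\lambda-\mu|\le1}g'(\lambda)>0$ and $\varepsilon\le1$, so that $\delta\ge c\varepsilon/2$. For $\lambda\in F$ and $y\in A$,
$$|T(y)-g(\lambda)|\ge\tfrac12|g(\lambda)-g(\mu)|\ge\tfrac c2\min(|\lambda-\mu|,1).$$
Chebyshev's inequality gives $P_\lambda(A)\le C/\{m(\lambda-\mu)^2\}$, where
$$C=4c^{-2}\sup_\lambda e^{1-|\lambda|}\max\{1,(\lambda-\mu)^2\}<\infty.$$
With $\varepsilon=t/\sqrt m\le1$, the left side of (5) is at most $(ct)^{-2}+2C/t$. $\square$

We make no priority claim for this rate in the regimes covered by [7].

**Other links and variances.** With different constants, the proof of Theorem 1 works for any known positive variances of the $u_i$ and $v_j$. It also allows $h$ to be any strictly increasing distribution function with a finite mean. Step 1 does not use the form of $h$. In Step 2, $g$ is again a distribution function with a finite mean, so $g(1-g)$ is integrable and vanishes at infinity.

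**Comparison with concavity.** One can instead follow the remark in [4] by invoking Prékopa's theorem [8], which says that marginals of log-concave functions are log-concave. For the logistic link, it shows that $\lambda\mapsto p_\lambda(y)$ is log-concave. A maximizer in $F$ then forces $p_\mu(y)\le p_{\mu-\varepsilon}(y)+p_{\mu+\varepsilon}(y)$, which can replace (3). That route depends on a substantial theorem and on the shape of the link. Step 1 needs neither.

## 4. The general theorems

Jiang [6, Theorems 4 and 5] also treats general mixed models under abstract conditions. We prove these results by again bounding a maximum by an integral. The saving here is smaller than in Section 2, since the hypotheses are designed for a uniform law of large numbers and we still use one.

### Setting

For each $N$, the data $Y$ have a density $p_\theta$ with respect to a $\sigma$-finite measure. The parameter set $\Theta\subset\mathbb R^d$ is convex, and the true value $\theta_0$ is an interior point. As the hypotheses presuppose, all densities are positive and differentiable in $\theta$. The symbols $P$, $E$ and $\operatorname{var}$ refer to $\theta_0$, and "independent" means independent under every $\theta$. Put $\Theta_M=\{\theta\in\Theta:|\theta-\theta_0|\le M\}$. We keep Jiang's labels.

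**(A1)** For each $a$ in a fixed finite set, $Y_{a,1},\dots,Y_{a,m_a}$ are independent subvectors of $Y$, and $m_*=\min_a m_a\to\infty$. Write
$$\ell_a(\theta)=\frac1{m_a}\sum_{j=1}^{m_a}\log\frac{p_\theta(Y_{a,j})}{p_{\theta_0}(Y_{a,j})}.$$

**(B2)** For every $\varepsilon>0$,
$$\limsup_{N\to\infty}\ \sup_{\theta\in\Theta_M,\ |\theta-\theta_0|\ge\varepsilon}\ \min_a E\ell_a(\theta)<0.$$

**(B3)$_r$** There are constants $s_N>0$ and $s_{a,N}\ge1$, with $\log s_N=o(m_*)$, such that
$$\sup_{\Theta_M}|\nabla\log p_\theta(Y)|=O_P(s_N),\qquad \sup_{\Theta_M}|\nabla\ell_a|=o_P(s_{a,N}),\qquad s_{a,N}^{\,r}\sup_{\Theta_M}\operatorname{var}\ell_a\to0.$$

**(C1)** There are constants $b_k,c_N\ge1$ and variables $\zeta_N=O_P(1)$ such that $|\nabla\log p_\theta(Y)|\le b_kc_N\zeta_N$ for all $k\ge1$ and all $\theta\in\Theta$ with $k-1\le|\theta|<k+2$.

**(C2)** There are independent discrete subvectors $Y_{(1)},\dots,Y_{(m_N)}$, sets $\mathcal T_N$ of size $o(m_N)$, positive numbers $\gamma_k\to\infty$, and constants $0<\delta<\rho$ and $K\ge1$ such that:

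- if $\theta\in\Theta$ and $\lfloor|\theta|\rfloor=k\ge1$, then some $t\in\mathcal T_N$ has $\max_jP_\theta(Y_{(j)}=t)\le e^{-\gamma_k}$;
- every $t\in\mathcal T_N$ has $\sum_jP(Y_{(j)}=t)\ge\rho m_N$;
- $c_N^d\sum_{k\ge K}k^{d-1}b_k^d\,e^{-\delta m_N\gamma_k}\to0$.

These conditions follow from Jiang's, with the normalization $s_{a,N}\ge1$ made explicit. He writes only that $s_{a,N}$ is positive, but the Appendix shows that a lower bound cannot be omitted. We do not need his entropy condition (C2)(i) or his condition $\log s_{a,N}=o(m_a)$.

**Theorem 3.** *Assume (A1).*

*(a) If (B2) and (B3)$_{d-1}$ hold for some $M>0$, then with probability tending to one the likelihood equation has a root $\hat\theta$, and it can be chosen so that $\hat\theta\to\theta_0$ in probability.*

*(b) If (B2) and (B3)$_d$ hold for every $M>0$, and (C1) and (C2) hold, then a global maximizer exists with probability tending to one, and every choice of maximizer is consistent.*

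For $D\subset\Theta$, let $B_D=\{y:\sup_{\theta\in D}p_\theta(y)\ge p_{\theta_0}(y)\}$. The following lemma replaces Steps 1 and 3. Its shrinking argument is familiar from the analysis of universal portfolios [1].

**Lemma 4.** *Let $D\subset\Theta$ be nonempty and convex, with diameter at most 1. Let $L\ge1$, and let $A$ be an event on which $\sup_D|\nabla\log p_\theta(Y)|\le L$. Then*
$$P(A\cap B_D)\le eL^d\sup_{\theta\in D}P_\theta(A).$$

*Proof.* Let $\Pi$ be the uniform distribution on $D$ within its affine hull. For $\theta\in D$, the set $\theta+(D-\theta)/L$ lies in $D$, has $\Pi$-measure at least $L^{-d}$, and lies within distance $1/L$ of $\theta$. Hence, for $y\in A$,
$$p_\theta(y)\le eL^d\int p_\eta(y)\,\Pi(d\eta).$$
Take the supremum over $\theta\in D$ and integrate over $y\in A\cap B_D$. $\square$

### Proof of Theorem 3

**A bounded piece.** Assume (B2) and (B3)$_r$. Let $D\subset\Theta_M$ be a fixed convex set of dimension at most $r$ and diameter at most 1, at positive distance from $\theta_0$. We claim that
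$$P(B_D)\to0.\tag{6}$$

By (B2), there is $c>0$ such that, for large $N$, the sets $D_a=\{\theta\in D:E\ell_a(\theta)\le-3c\}$ cover $D$. A maximal $1/s_{a,N}$-separated subset of $D_a$ has $O(s_{a,N}^r)$ points. By Chebyshev's inequality and (B3)$_r$, with probability tending to one, $\ell_a\le-2c$ at all these points. The bound on $\nabla\ell_a$ then gives $\ell_a\le-c$ throughout $D_a$, again with probability tending to one.

Let $A$ be the event that this holds for every $a$ and that $\sup_D|\nabla\log p_\theta(Y)|\le L:=e^{cm_*/(2d)}$. Then $P(A)\to1$. For $\theta\in D_a$, the likelihood ratio of the $a$th subset is $e^{m_a\ell_a(\theta)}$, so
$$P_\theta(A)\le P_\theta\{\ell_a(\theta)\le-c\}=E\big[e^{m_a\ell_a(\theta)}1\{\ell_a(\theta)\le-c\}\big]\le e^{-cm_*}.\tag{7}$$
Lemma 4 gives $P(B_D)\le P(A^c)+e^{1-cm_*/2}$, which proves (6).

**Part (a).** Apply (6) to the $2d$ faces of a small closed cube centred at $\theta_0$. With probability tending to one, the maximum of the likelihood over the cube is attained in its interior, and hence at a root. Let the cube shrink sufficiently slowly with $N$.

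**Part (b).** Fix $\delta'\in(\delta,\rho)$ and $z\ge1$. Increase $K$ to an integer such that $(\delta'-\delta)\gamma_k\ge\log2$ for all $k\ge K$. Now let $A$ be the event that $\zeta_N\le z$ and every $t\in\mathcal T_N$ occurs at least $\delta'm_N$ times among the $Y_{(j)}$. By Chebyshev's inequality,
$$P(A^c)\le P(\zeta_N>z)+\frac{|\mathcal T_N|}{4m_N(\rho-\delta')^2}.\tag{8}$$
If $\lfloor|\theta|\rfloor=k\ge K$, take the value $t$ given by (C2). A union bound over the sets of positions at which $t$ could occur gives
$$P_\theta(A)\le2^{m_N}e^{-\delta'm_N\gamma_k}\le e^{-\delta m_N\gamma_k}.\tag{9}$$

Fix $\varepsilon\in(0,1]$ such that the closed $\varepsilon$-ball about $\theta_0$ lies in $\Theta$. Tile $\mathbb R^d$ by cubes of diameter $\varepsilon/2$. Call the intersection of a cube with $\Theta$ a *cell* if it contains a point with $|\theta-\theta_0|\ge\varepsilon$. Only finitely many cells meet $\{|\theta|<K\}$, and (6) applies to each of them.

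For each remaining cell $D$, choose $k\in\{\lfloor|\theta|\rfloor:\theta\in D\}$ with $\gamma_k$ smallest. Then $D\subset\{k-1\le|\theta|<k+2\}$, so each $k$ is chosen for at most $Ck^{d-1}$ cells, where $C=C(d,\varepsilon)$. Apply Lemma 4 with $L=zb_kc_N$, use (9), and sum over these cells:
$$\sum_DP(A\cap B_D)\le eCz^dc_N^d\sum_{k\ge K}k^{d-1}b_k^d\,e^{-\delta m_N\gamma_k}\to0.$$
Let $N\to\infty$ and then $z\to\infty$ in (8). It follows that, with probability tending to one, $p_\theta(Y)<p_{\theta_0}(Y)$ whenever $|\theta-\theta_0|\ge\varepsilon$. On this event the maximum over the closed $\varepsilon$-ball is the global maximum, and every maximizer lies in that ball. $\square$

**Finite parameter sets.** Theorem 3 of [6] assumes (A1), that $\Theta$ is finite, and conditions giving, for each $\theta\ne\theta_0$, an $a$ with $\limsup E\ell_a(\theta)<0$ and $\operatorname{var}\ell_a(\theta)\to0$. Take $A=\{\ell_a(\theta)\le-c\}$ with $c>0$ small. Chebyshev's inequality and (7) give $P(B_{\{\theta\}})\le P(A^c)+P_\theta(A)\to0$. Hence $P(\hat\theta=\theta_0)\to1$, which is that theorem.

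## Appendix: why $s_{a,N}$ must be bounded below

Any positive lower bound on $s_{a,N}$ can be rescaled to 1. Without one, both parts of Theorem 3 are false.

Let $\Theta$ be the open unit ball in $\mathbb R^3$ and $\theta_0=0$. Let $w_1,w_2,\dots$ cycle through $e_1,-e_1,e_2,-e_2,e_3,-e_3$. Write $\Phi$ and $\varphi$ for the standard normal distribution function and density. Let $Z_i$ be independent Poisson variables with means $i^{-2}\Phi(i\,w_i'\theta)$. The responses $i^2Z_i$, $i\le N$, form a weighted generalized linear model with probit link. Use the whole sample as the only subset.

Almost surely only finitely many $Z_i$ are nonzero. So the absolute scores of the first $N$ observations sum to $O_P(\log N)$, uniformly on $\Theta$. Also uniformly, $\operatorname{var}\ell_1=O(N)$ and $E\ell_1(\theta)\le-|\theta|^2/24+o(1)$. The latter uses $2\Phi(-x)\le e^{-x^2/2}$ for $x\ge0$. Thus (B2) and (B3) would hold, for $r=2$ and $r=3$, with $s_N=N$ and $s_{1,N}=N^{-2/3}$. Conditions (C1) and (C2) hold with $b_k=1$, $c_N=m_N=N$, $\gamma_k=k$ and $\mathcal T_N=\{0\}$.

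However, with probability $e^{-\pi^2/12}$ all the $Z_i$ vanish. On that event,
$$\frac{\partial}{\partial\theta_1}\log p_\theta=-\sum_{i\le N}i^{-1}w_{i1}\,\varphi(i\theta_1)<0$$
for every $\theta$ and $N$, because the nonzero terms of the sum start positive, alternate in sign, and strictly decrease in size. There is then neither a root nor a maximizer.
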